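\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\proofof}[1]{\medskip\noindent\textsc{Proof of #1.}\par\nobreak\smallskip}

\begin{document}

\title{Detection of weak signals in complex-valued data:\\
a short proof by Gaussian conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Onatski (2012), which
describes the likelihood ratio of the sample covariance eigenvalues in the
complex \textit{spiked covariance model} with finitely many sub-critical
spikes. The whole statement is obtained: the expansions for known and unknown
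noise variance, their uniform $O_p(1/n)$ remainders, and the weak convergence
of the log-likelihood processes. The power envelope follows. The proof rests on
an exact factorization of the likelihood ratio into the exponential of a linear
spectral statistic and a ratio of two densities of an $r\times r$ Gaussian Gram
matrix, where $r$ is the number of spikes. One elementary Fourier estimate
evaluates both densities. Jack polynomials, determinantal formulae, steepest
descent and large deviations are not used.
\end{abstract}

\textsc{Key words}: spiked covariance, likelihood ratio, contiguity, power
envelope, spherical integral, Gram matrix, local limit theorem.

\section{Introduction}

When the dimension of the data is comparable to the sample size, a signal
weaker than the \textit{phase transition threshold} of Baik et al (2005)
produces no outlying sample covariance eigenvalue. Onatski, Moreira and Hallin
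(2013) discovered that the spectrum as a whole still carries information about
such a signal. Onatski (2012) determined how much information it carries when
the data are complex-valued and there are several signals. The purpose of this
paper is to prove his theorem by simpler means.

The setting is Johnstone's (2001) spiked model. One observes $n$ independent
$p$-dimensional complex Gaussian vectors with mean zero and covariance
$\sigma^2(I_p+VHV^*)$. Here $H=\diag(h_1,\dots,h_r)$ holds the non-negative
signal strengths, and $V$ is an unknown $p\times r$ matrix with $V^*V=I_r$. The
number $r$ is fixed, while $n,p\to\infty$ with $c_p=p/n\to c\in(0,\infty)$. Let
$L(h;\lambda)$ be the likelihood ratio of $h=(h_1,\dots,h_r)$ against $h=0$
based on the sample covariance eigenvalues $\lambda$. For known $\sigma^2$, the
theorem says that, under the null and uniformly over compact subsets of
$[0,\sqrt c)^r$,
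\[
L(h;\lambda)=\exp\Big\{-\sum_{i=1}^r\Delta_p(z_{i0})\Big\}
\prod_{i,j=1}^r\Big(1-\frac{h_ih_j}{c_p}\Big)^{1/2}+O_p(n^{-1}),
\]
where the $\Delta_p(z_{i0})$ are centered logarithmic statistics of the
eigenvalues. It gives a similar expansion for unknown $\sigma^2$, and it
identifies the Gaussian limits of both log-likelihood processes.

The difficulty is that $L(h;\lambda)$ is an integral over a unitary group of
growing dimension. Onatski (2012) turns it into a determinant of contour
integrals, using either Jack polynomials or a degenerate case of the
Harish-Chandra/Itzykson-Zuber formula. He then deforms the contours and extends
the Laplace approximations of Onatski et al (2013). Unknown variance calls for
a second, $r$-fold Laplace approximation. For real-valued data, Onatski et al
(2014) extend the large deviation analysis of Guionnet and Ma\"{\i}da (2005) to
several spikes, which gives the analogous expansion without a rate. In rank
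one, Huang (2013) expands the integral to all orders for small parameters, and
Johnstone and Onatski (2020) treat further spiked models. Banerjee and Ma
(2018) prove asymptotic normality of related log-likelihood ratios by a second
moment analysis of signed cycles.

Our starting point is that a uniformly distributed orthonormal $r$-frame is, up
to scale, a $p\times r$ Gaussian matrix $G$ conditioned on $G^*G=pI_r$.
Absorbing the integrand into the variances of the entries of $G$ gives the
finite-sample identity
\begin{equation}
L(h;\lambda)=\exp\Big\{-\sum_{i=1}^r\Delta_p(z_{i0})\Big\}\,
\frac{\varphi_h(0)}{\varphi_0(0)},  \label{identity}
\end{equation}
where $\varphi_h$ is the density of $(G^*G-pI_r)/\sqrt p$ under the new
variances. The entries of this $r\times r$ matrix are nearly centered sums of
independent terms, with variances close to $(1-h_ih_j/c_p)^{-1}$. The product
in the theorem is therefore just a ratio of Gaussian normalizing constants. The
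case of unknown variance needs no second asymptotic analysis: it follows from
the first expansion, evaluated at $h$ and at two points within $O(1/n)$ of $h$.

The ingredients of (\ref{identity}) have a history. Kume and Wood (2005) write
integrals of this type over spheres as densities of Gaussian quadratic forms.
Kume, Preston and Wood (2013) do so for frames, in order to compute saddlepoint
approximations. Du and Huang (2026) use the corresponding inversion formula, in
ranks one and two, for the spherical spin glass at its critical temperature.
Our choice of variances is, column by column, the change of measure of Guionnet
and Ma\"{\i}da (2005). What we add is the combination of these devices into
(\ref{identity}), a short uniform estimate of the densities, and the reduction
of unknown variance to known variance. From random matrix theory we need only
the limit of the largest eigenvalue and the central limit theorem of Bai and
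Silverstein (2004). Both are used for pure noise only, and both also underlie
the original proof.

Section 2 recalls the integral form of the likelihood ratios. Section 3 states
the density estimate, and Section 4 makes (\ref{identity}) precise. Section 5
states the main theorem and the power envelope, and Section 6 contains closing
remarks. The proofs are collected in the Appendix.

\section{Likelihood ratios}

Let $X$ be the $p\times n$ data matrix. Its columns are independent
$N_{\mathbb C}(0,\Sigma)$ vectors, with density
$\pi^{-p}(\det\Sigma)^{-1}e^{-x^*\Sigma^{-1}x}$ and
$\Sigma=\sigma^2(I_p+VHV^*)$. Write $\lambda_1\ge\dots\ge\lambda_p$ for the
eigenvalues of $XX^*/n$, and put
\[
\lambda=(\lambda_1,\dots,\lambda_p),\qquad \Lambda=\diag(\lambda),\qquad
S=\lambda_1+\dots+\lambda_p,\qquad \mu=\lambda/S.
\]
Invariant tests of $h=0$ use $\lambda$ when $\sigma^2$ is known and $\mu$ when
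it is not. In both cases we may take $\sigma^2=1$. Let $L(h;\lambda)$ and
$L(h;\mu)$ be the densities of the laws of $\lambda$ and $\mu$ under $h$ with
respect to their laws under $h=0$. Deleting redundant coordinates of $\lambda$
and $\mu$, as Onatski (2012) does, leaves these ratios unchanged.

Let $U=[u_1,\dots,u_r]$ be uniformly distributed over the complex $p\times r$
matrices with $U^*U=I_r$, and let $\E_U$ denote the average over $U$ with the
data held fixed. Set
\[
\theta_i=\frac{h_i}{1+h_i},\qquad Y=\sum_{i=1}^r\theta_i\,u_i^*\Lambda u_i .
\]
The following formulae are classical (compare James, 1964).

\begin{proposition}
For all $h\in[0,\infty)^r$,
\begin{align}
L(h;\lambda)&=\prod_{i=1}^r(1-\theta_i)^n\;\E_U\,e^{nY}, \label{LRlambda}\\
L(h;\mu)&=\prod_{i=1}^r(1-\theta_i)^n\;\E_U\,(1-Y/S)^{-np}. \label{LRmu}
\end{align}
\end{proposition}

In particular, both ratios are positive and continuous in $h$.

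\section{Local approximation for the density of a Gram matrix}

We regard the $r\times r$ Hermitian matrices as a Euclidean space of dimension
$r^2$, with inner product $\tr(TT')$ and norm $\|T\|$. Densities refer to the
Lebesgue measure of this space. Given positive numbers $d_{is}$, where
$i\le r$ and $s\le p$, let $G$ be a $p\times r$ matrix with independent entries
$G_{si}\sim N_{\mathbb C}(0,d_{is})$, and let
\begin{equation}
Z=\frac{G^*G-pI_r}{\sqrt p},\qquad v_{ij}=\frac1p\sum_{s=1}^pd_{is}d_{js}.
\label{gram}
\end{equation}

\begin{lemma}
Let $p\ge r^2+7$, and let $K$ be such that $K^{-1}\le d_{is}\le K$ and
$|\sum_sd_{is}-p|\le K$ for all indices. Then $Z$ has a continuous density
$\varphi$, and
\[
\Big|\varphi(0)-\prod_{i,j=1}^r(2\pi v_{ij})^{-1/2}\Big|\le\frac Cp,
\]
where $C$ depends only on $r$ and $K$.
\end{lemma}

This is a local limit theorem of a familiar kind (Bhattacharya and Rao, 1976),
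but we prove it directly. The characteristic function of $Z$ is explicit, and a
single inequality controls it on the whole space. Its phase is of order
$p^{-1/2}$, and only the cosine of the phase contributes to $\varphi(0)$. This
explains the rate $1/p$.

\section{Likelihood ratios as ratios of Gram densities}

Let $\mathcal F_p$ be the Marchenko-Pastur distribution with parameter $c_p$,
including its atom at zero when $c_p>1$. It has mean one, is supported in
$[0,(1+\sqrt{c_p})^2]$, and satisfies
\begin{equation}
\int\frac{\dd\mathcal F_p(x)}{z-x}
=\frac{z+c_p-1-\sqrt{(z-1-c_p)^2-4c_p}}{2c_pz},
\qquad z>(1+\sqrt{c_p})^2 \label{stieltjes}
\end{equation}
(Bai and Silverstein, 2010, Chapter 3). For a function $f$, define the centered
linear statistic
\[
\nu_p(f)=\sum_{s=1}^pf(\lambda_s)-p\int f\,\dd\mathcal F_p .
\]
For $0\le a<\sqrt{c_p}$, let
\[
z(a)=\frac{(1+a)(c_p+a)}{a}=1+c_p+a+\frac{c_p}{a}.
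\]
This function decreases from $z(0)=\infty$ to $(1+\sqrt{c_p})^2$. The variances
that we use are values of the function $d_a$ defined by
\begin{equation}
\frac1{d_a(x)}=1+\frac1{c_p}\Big(a-\frac{a}{1+a}\,x\Big)
=\Big(1+\frac a{c_p}\Big)\Big(1-\frac{x}{z(a)}\Big). \label{ddef}
\end{equation}
In the notation of Onatski (2012), $z_{i0}=z(h_i)$ and
$\Delta_p(z)=\nu_p(\ln(z-\cdot))$. We set $\Delta_p(\infty)=0$. Since $\nu_p$
vanishes on constants,
\begin{equation}
-\Delta_p(z_{i0})=\nu_p(\ln d_{h_i}). \label{Delta}
\end{equation}

\begin{lemma}
For $a,b\in[0,\sqrt{c_p})$,
\[
\int d_a\,\dd\mathcal F_p=1,\qquad
\int d_ad_b\,\dd\mathcal F_p=\frac1{1-ab/c_p},\qquad
\int\ln d_a\,\dd\mathcal F_p=\frac{\ln(1+a)-a}{c_p}.
\]
\end{lemma}

The first two integrals will give the mean and the variances of $Z$. The third
accounts for all terms of order $n$ in $\ln L(h;\lambda)$, as the next
proposition shows.

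\begin{proposition}
Let $p\ge r^2+7$ and $h\in[0,\sqrt{c_p})^r$, and fix $\lambda$ with
$\lambda_1<\min_iz_{i0}$. Let $\varphi_h$ be the continuous density of the
matrix $Z$ in (\ref{gram}) when $d_{is}=d_{h_i}(\lambda_s)$. Then identity
(\ref{identity}) holds.
\end{proposition}

The determinantal representation of $L(h;\lambda)$ contains the factor
$\prod_{i>j}(h_i-h_j)^{-1}$ and negative powers of the $h_i$, which make uniform
estimates delicate. Identity (\ref{identity}) has no singularity at equal or
vanishing spikes.

\section{Asymptotic analysis}

Put $\bar b=(1+\sqrt c)^2$. We use two standard facts, valid under the null as
$n,p\to\infty$ with $c_p\to c$.

\begin{itemize}
\item[(F1)] $\lambda_1\to\bar b$ in probability (Bai and Silverstein, 2010,
Chapter 5).

\item[(F2)] For finitely many fixed real functions $f$, analytic on an open
interval containing $[0,\bar b]$, the variables $\nu_p(f)$ converge jointly in
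distribution to centered Gaussian variables with covariance
\[
\mathcal C(f,g)=\sum_{k\ge1}k\,\hat f_k\,\hat g_k,\qquad
\hat f_k=\frac1{2\pi}\int_0^{2\pi}f(1+c+2\sqrt c\cos t)\cos kt\,\dd t .
\]
\end{itemize}

Fact (F2) is Theorem 1.1 (iii) of Bai and Silverstein (2004), with the
covariance in the diagonal form of Cabanal-Duvillard (2001).\footnote{Bai and
Silverstein write the covariance as
$-(2\pi)^{-2}\oint\oint f(x_1)g(x_2)(m_1-m_2)^{-2}\dd m_1\dd m_2$, where
$x_j=-1/m_j+c/(1+m_j)$ run over disjoint contours around $[0,\bar b]$. The
M\"obius substitution $m=-1/(1+\sqrt c\,w)$ preserves the form
$(m_1-m_2)^{-2}\dd m_1\dd m_2$ and gives $x=1+c+\sqrt c\,(w+1/w)$. Integrating
$(w_1-w_2)^{-2}=\sum_{k\ge1}kw_1^{k-1}w_2^{-k-1}$ termwise over circles
$1<|w_1|<|w_2|$ close to the unit circle gives the series.} It concerns fixed
functions, but it implies a bound that holds for all analytic functions at
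once.

\begin{lemma}
Fix $R>\bar b$. Let $\Omega_{p,M}$ be the event that $\lambda_1\le R$ and
\[
|\nu_p(f)|\le M\max_{|x|\le R}|f(x)|
\]
for every $f$ analytic in a neighborhood of the complex disc $|x|\le R$. Under
the null, $\liminf_{p}\Pr(\Omega_{p,M})\to1$ as $M\to\infty$.
\end{lemma}

On this event, the two expansions below are deterministic consequences of the
results of Sections 2--4. Their right-hand sides are defined when
$\lambda_1<z(\bar h)$, which by (F1) has probability tending to one.

\begin{theorem}[Onatski, 2012, Theorem 1]
Fix $\bar h\in(0,\sqrt c)$, and let $n,p\to\infty$ with
$c_p\to c\in(0,\infty)$. Under the null, uniformly in $h\in[0,\bar h]^r$,
\begin{align}
L(h;\lambda)&=\exp\Big\{-\sum_{i=1}^r\Delta_p(z_{i0})
+\frac12\sum_{i,j=1}^r\ln\Big(1-\frac{h_ih_j}{c_p}\Big)\Big\}+O_p(n^{-1}),
\label{explambda}\\
L(h;\mu)&=\exp\Big\{-\sum_{i=1}^r\Delta_p(z_{i0})
+\frac12\sum_{i,j=1}^r\Big[\ln\Big(1-\frac{h_ih_j}{c_p}\Big)
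+\frac{h_ih_j}{c_p}\Big]\notag\\
&\hspace{5cm}-\frac{S-p}{c_p}\sum_{i=1}^rh_i\Big\}+O_p(n^{-1}).
\label{expmu}
\end{align}
Moreover, in the space $C[0,\bar h]^r$ of continuous functions with the
supremum norm, $\ln L(\cdot\,;\lambda)$ and $\ln L(\cdot\,;\mu)$ converge
weakly to Gaussian processes $\mathcal L_\lambda$ and $\mathcal L_\mu$ with
\begin{align*}
\E\,\mathcal L_\lambda(h)&=-\tfrac12W_\lambda(h,h),&
\Cov\big(\mathcal L_\lambda(h),\mathcal L_\lambda(\tilde h)\big)
&=W_\lambda(h,\tilde h),\\
\E\,\mathcal L_\mu(h)&=-\tfrac12W_\mu(h,h),&
\Cov\big(\mathcal L_\mu(h),\mathcal L_\mu(\tilde h)\big)&=W_\mu(h,\tilde h),
\end{align*}
where
\[
W_\lambda(h,\tilde h)=-\sum_{i,j=1}^r\ln\Big(1-\frac{h_i\tilde h_j}{c}\Big),
\qquad
W_\mu(h,\tilde h)=W_\lambda(h,\tilde h)-\sum_{i,j=1}^r\frac{h_i\tilde h_j}{c}.
\]
\end{theorem}

The statistical consequences follow in the usual way. Let $\beta_\lambda(h)$
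and $\beta_\mu(h)$ be the highest asymptotic powers at $h$ of tests of
asymptotic size $\alpha$ based on $\lambda$ and on $\mu$, and write $\Phi$ for
the $N(0,1)$ distribution function.

\begin{theorem}[Onatski, 2012, Theorem 2]
For $h\in[0,\sqrt c)^r$, the laws of $\lambda$ under $h$ and under the null are
mutually contiguous, as are those of $\mu$, and
\begin{align*}
\beta_\lambda(h)&=1-\Phi\Big[\Phi^{-1}(1-\alpha)-\sqrt{W_\lambda(h,h)}\Big],\\
\beta_\mu(h)&=1-\Phi\Big[\Phi^{-1}(1-\alpha)-\sqrt{W_\mu(h,h)}\Big].
\end{align*}
\end{theorem}

\section{Conclusion}

Each term of the sub-critical log-likelihood ratio has a simple source. The
linear spectral statistic is the log-determinant of a Gaussian change of
measure. The term $\frac12\ln(1-h_ih_j/c_p)$ comes from the variance of the
$(i,j)$ entry of a Gram matrix. The correction for unknown variance comes from
expanding $(1-Y/S)^{-np}$ at $Y=\sum_ih_i$, where the integral
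(\ref{LRlambda}) concentrates.

The contour integral formula for ${}_0F_0^{(\alpha)}$ in Onatski (2012) is of
interest in its own right. We have neither used nor reproved it: the signal
detection results do not depend on it.

\section{Appendix}

\proofof{Proposition 1}

Let $V_i$ be the columns of $V$. Since $\Sigma^{-1}=I_p-\sum_i\theta_iV_iV_i^*$,
the likelihood ratio of the full data is
$\prod_i(1-\theta_i)^n\exp\{\sum_i\theta_iV_i^*XX^*V_i\}$. The likelihood ratio
of a statistic is the null conditional expectation of this quantity given the
statistic. Under the null and given $\lambda$, the matrix $XX^*/n$ is
distributed as $P\Lambda P^*$ with $P$ Haar unitary, and $P^*V$ is distributed
as $U$. This gives (\ref{LRlambda}).

Under the null, $nS=\tr XX^*$ is a Gamma variable with shape $np$ and unit
scale. It is independent of the direction of $X$, and hence of $\mu$. The ratio
$Y/S$ depends only on $\mu$ and $U$, and $Y/S\le\max_i\theta_i<1$. Averaging
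$e^{nY}=e^{nS\cdot Y/S}$ over $nS$ gives (\ref{LRmu}). $\square$

\proofof{Lemma 1}

Fix a Hermitian $T$, and put $T_s=D_s^{1/2}TD_s^{1/2}$ with
$D_s=\diag(d_{1s},\dots,d_{rs})$. Summing over the rows of $G$, we have
$\tr(TG^*G)=\sum_s\xi_s^*T_s\xi_s$ with independent
$\xi_s\sim N_{\mathbb C}(0,I_r)$. Let $t_1,\dots,t_{pr}$ list the eigenvalues
of all the matrices $T_s/\sqrt p$. Then $\tr(TZ)$ is distributed as
$\sum_kt_k\chi_k-\sqrt p\,\tr T$, where the $\chi_k$ are independent standard
exponential variables. Since $\E e^{\ii t\chi_k}=(1-\ii t)^{-1}$,
\[
\E e^{\ii\tr(TZ)}=\rho e^{\ii\psi},\qquad
\rho=\prod_k(1+t_k^2)^{-1/2},\qquad
\psi=\sum_k\arctan t_k-\sqrt p\,\tr T .
\]
The assumptions and the definition of $v_{ij}$ give
\[
|t_k|\le\frac{K\|T\|}{\sqrt p},\qquad
\Big|\sum_kt_k-\sqrt p\,\tr T\Big|\le\frac{rK\|T\|}{\sqrt p},\qquad
\sum_kt_k^2=\sum_{i,j}v_{ij}|T_{ij}|^2=:Q .
\]
From $|\arctan t-t|\le|t|^3/3$ we get $|\psi|\le C(\|T\|+\|T\|^3)/\sqrt p$.
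From $0\le t^2-\ln(1+t^2)\le t^4/2$ we get $e^{-Q/2}=\rho e^{-\varepsilon}$
with $0\le\varepsilon\le C\|T\|^4/p$. Therefore, for every $T$,
\begin{equation}
\big|\rho\cos\psi-e^{-Q/2}\big|\le\rho\Big(\frac{\psi^2}2+\varepsilon\Big)
\le\frac Cp\,(1+\|T\|^6)\,\rho . \label{pointwise}
\end{equation}

Let $p_0=r^2+7$. We have $\det(I_r+T_s^2/p)\ge1+\|T_s\|^2/p$ and
$\|T_s\|\ge\|T\|/K$. As $(1+x/p)^p$ is non-decreasing in $p$ for $x\ge0$,
\[
\rho\le\Big(1+\frac{\|T\|^2}{K^2p}\Big)^{-p/2}
\le\Big(1+\frac{\|T\|^2}{K^2p_0}\Big)^{-p_0/2}.
\]
Hence $\int(1+\|T\|^6)\rho\,\dd T\le C$. By Fourier inversion $Z$ has a
continuous density, and by (\ref{pointwise})
\[
\varphi(0)=(2\pi)^{-r^2}\int\rho\cos\psi\,\dd T
=(2\pi)^{-r^2}\int e^{-Q/2}\,\dd T+O(p^{-1}).
\]
In the orthonormal coordinates $T_{ii}$, $\sqrt2\,\mathrm{Re}\,T_{ij}$,
$\sqrt2\,\mathrm{Im}\,T_{ij}$ ($i<j$), the form $Q$ is diagonal with
coefficients $v_{ii}$, $v_{ij}$, $v_{ji}$. So the last integral equals
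$\prod_{i,j}(2\pi/v_{ij})^{1/2}$. $\square$

\proofof{Lemma 2}

By continuity we may assume that $a,b>0$ and $a\ne b$. At $z=z(a)$ the square
root in (\ref{stieltjes}) equals $c_p/a-a$, so the integral there equals
$m_a=a/(c_p(1+a))$. By (\ref{ddef}), $d_a(x)=m_a^{-1}(z(a)-x)^{-1}$, which
proves the first identity. Partial fractions give the second:
\[
\int d_ad_b\,\dd\mathcal F_p=\frac{m_b^{-1}-m_a^{-1}}{z(b)-z(a)}
=\frac{c_p(1/b-1/a)}{c_p(1/b-1/a)+b-a}=\frac{1}{1-ab/c_p}.
\]
Multiplying (\ref{ddef}) by $d_a$ and integrating, we find
$\int xd_a(x)\,\dd\mathcal F_p(x)=1+a$. Also,
\begin{equation}
\partial_a\ln d_a(x)=\frac1{c_p}\Big(\frac{x}{(1+a)^2}-1\Big)d_a(x).
\label{derivative}
\end{equation}
Thus both sides of the third identity have derivative $((1+a)^{-1}-1)/c_p$.
Both vanish at $a=0$. $\square$

\proofof{Proposition 2}

Let $g_1,\dots,g_r$ be the columns of $G$. When $h=0$, all the variances equal
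one. By (\ref{ddef}), the density of the law of $G$ for general $h$ with
respect to this standard law is
\[
J(G)=\prod_{i,s}d_{is}^{-1}\cdot
\exp\Big\{\frac1{c_p}\sum_{i=1}^r
\big(\theta_i\,g_i^*\Lambda g_i-h_i\,g_i^*g_i\big)\Big\}.
\]
The standard law is invariant under left multiplication by unitary matrices.
Under it, therefore, $G=U(G^*G)^{1/2}$ with $U$ uniform and independent of
$G^*G$. Conditioning on $Z$, we obtain
\[
\varphi_h(w)=\varphi_0(w)\,\E_U\,J\big(U(pI_r+\sqrt p\,w)^{1/2}\big)
\]
for almost every $w$ near zero. Both sides are continuous, so equality holds at
$w=0$, where $g_i=\sqrt p\,u_i$. Moreover $\varphi_0(0)>0$, because the Wishart
density is positive at $pI_r$. Using $p/c_p=n$ and (\ref{LRlambda}), we get
\begin{align*}
\frac{\varphi_h(0)}{\varphi_0(0)}
&=\prod_{i,s}d_{is}^{-1}\cdot e^{-n\sum_ih_i}\,\E_U\,e^{nY}\\
&=L(h;\lambda)\prod_{i=1}^r
\exp\Big\{n\big(\ln(1+h_i)-h_i\big)-\sum_{s=1}^p\ln d_{h_i}(\lambda_s)\Big\}.
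\end{align*}
By Lemma 2 and (\ref{Delta}), the $i$-th exponent is
$-\nu_p(\ln d_{h_i})=\Delta_p(z_{i0})$. $\square$

\proofof{Lemma 3}

Fix $q\in(\bar b,R)$, and take $p$ so large that $(1+\sqrt{c_p})^2<q$. By (F1)
we may discard the event $\lambda_1\ge q$. We redefine $\nu_p$ as zero on it,
which does not affect (F2). Then $\nu_p$ is a finite signed measure with
compact support in $[0,q)$. Put $e_k(x)=(x/q)^k$ and
$N_p^2=\sum_{k\ge0}\nu_p(e_k)^2<\infty$. Cauchy's bound for Taylor coefficients
and the Cauchy-Schwarz inequality give
\[
|\nu_p(f)|\le N_p\,(1-q^2/R^2)^{-1/2}\max_{|x|\le R}|f(x)|.
\]
It remains to show that $N_p=O_p(1)$.

We use Gaussian averaging, as in the standard proof of Minlos's theorem. Let
$\Xi=\sum_k\zeta_ke_k$, where the $\zeta_k$ are independent $N(0,1)$ variables,
independent of the data. Almost surely, $\Xi$ is analytic in $|x|<q$. Given the
data, $\nu_p(\Xi)$ is $N(0,N_p^2)$. Given $\Xi$, it converges in distribution
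to $N(0,\mathcal C(\Xi,\Xi))$ by (F2). By bounded convergence,
\[
\E\,e^{-t^2N_p^2/2}=\E\,e^{\ii t\nu_p(\Xi)}\longrightarrow
\E\,e^{-t^2\mathcal C(\Xi,\Xi)/2}.
\]
The limit tends to one as $t\downarrow0$. Since
$\Pr(N_p>1/t)\le3\,\E(1-e^{-t^2N_p^2/2})$, the claim follows. $\square$

\proofof{Theorem 1}

Choose $\bar a\in(\bar h,\sqrt c)$, and then $R$ with
$\bar b<R<1+c+\bar a+c/\bar a$. For large $p$, the ratio $|x|/z(a)$ is at most
a constant less than one when $|x|\le R$ and $a\in[0,\bar a]$. By (\ref{ddef})
and (\ref{derivative}), the functions $d_a$, $1/d_a$, $\ln d_a$ and
$\partial_a\ln d_a$ are then analytic and bounded on this disc, uniformly in
$a$ and $p$.

Fix $M$ and work on the event $\Omega_{p,M}$ of Lemma 3, with $p$ large. The
constants in $O(\cdot)$ are non-random. They may depend on $M$, but not on $h$,
$n$ or $p$. By Lemma 3, a bound $O(n^{-1})$ proved in this way for every $M$ is
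a uniform $O_p(n^{-1})$ bound.

\smallskip
\textit{Known variance.} For $h\in[0,\bar a]^r$ and
$d_{is}=d_{h_i}(\lambda_s)$, Lemma 2 and the definition of $\Omega_{p,M}$ give
\[
\sum_sd_{is}=p+O(1),\qquad v_{ij}=(1-h_ih_j/c_p)^{-1}+O(p^{-1}).
\]
Apply Lemma 1 to the numerator and the denominator in (\ref{identity}). The
result is
\begin{equation}
\ln L(h;\lambda)=\ell_p(h)+O(n^{-1}),\qquad
\ell_p(h)=\sum_i\nu_p(\ln d_{h_i})
+\frac12\sum_{i,j}\ln\Big(1-\frac{h_ih_j}{c_p}\Big). \label{loglambda}
\end{equation}
Since $\nu_p(\partial_a\ln d_a)=O(1)$, the function $\ell_p$ has Lipschitz
constant $O(1)$. It vanishes at zero, so it is also bounded. Exponentiating
(\ref{loglambda}) proves (\ref{explambda}).

\smallskip
\textit{Unknown variance.} Let $h\in[0,\bar h]^r$ and $\eta=\sum_ih_i$, and
write $\langle f\rangle=\E_U(fe^{nY})/\E_Ue^{nY}$. Define $h^\pm$ by replacing
each $\theta_i$ with $(1\pm n^{-1})\theta_i$. Then $h^\pm=h+O(n^{-1})$ lies in
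$[0,\bar a]^r$. By (\ref{LRlambda}), (\ref{loglambda}) and the Lipschitz bound,
\[
\langle e^{\pm Y}\rangle=\frac{L(h^\pm;\lambda)}{L(h;\lambda)}
\prod_{i=1}^r\Big(1\mp\frac{h_i}n\Big)^{-n}=e^{\pm\eta}\big(1+O(n^{-1})\big).
\]
The inequalities $\pm y\le e^{\pm y}-1$ and $y^2\le e^y+e^{-y}-2$, applied to
$y=Y-\eta$, now yield
\begin{equation}
\langle Y-\eta\rangle=O(n^{-1}),\qquad\langle(Y-\eta)^2\rangle=O(n^{-1}).
\label{moments}
\end{equation}
We have $0\le Y\le rR$ and $S-p=\nu_p(x)=O(1)$. Expanding the logarithm gives
\[
-np\ln(1-Y/S)-nY=\kappa(Y)+O(n^{-1}),\qquad
\kappa(y)=\frac{y^2}{2c_p}-\frac{S-p}{c_p}\,y .
\]
The quadratic $\kappa$ has bounded coefficients. Proposition 1, Taylor's
formula for $e^{\kappa}$ at $\eta$, and (\ref{moments}) therefore give
\begin{equation}
\frac{L(h;\mu)}{L(h;\lambda)}
=\big\langle e^{\kappa(Y)}\big\rangle\big(1+O(n^{-1})\big)
=e^{\kappa(\eta)}\big(1+O(n^{-1})\big). \label{logmu}
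\end{equation}
Together with (\ref{loglambda}), this proves (\ref{expmu}).

\smallskip
\textit{Weak convergence.} Both log-likelihood processes are continuous and
vanish at $h=0$. On $\Omega_{p,M}$, by (\ref{loglambda}) and (\ref{logmu}),
they are within $O(n^{-1})$ of the functions $\ell_p(h)$ and
$\ell_p(h)+\kappa(\sum_ih_i)$, whose Lipschitz constants are $O(1)$. Their
moduli of continuity at scale $\delta$ are thus $O(\delta+n^{-1})$. With
Lemma 3, this proves tightness in $C[0,\bar h]^r$.

The two approximating functions have random parts
\[
\sum_i\nu_p(\ln d_{h_i})\qquad\text{and}\qquad
\sum_i\nu_p\big(\ln d_{h_i}-h_ix/c_p\big),
\]
and their non-random parts converge to $-\frac12W_\lambda(h,h)$ and
$-\frac12W_\mu(h,h)$. Replace $c_p$ by $c$ in the test functions, keeping the
centering $\mathcal F_p$ in $\nu_p$. This changes the functions by $o(1)$ on
the disc, and hence, by Lemma 3, the statistics by $o_p(1)$. Fact (F2) then
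gives centered Gaussian finite-dimensional limits for the random parts.

After the replacement, (\ref{ddef}) reads
\[
d_a(1+c+2\sqrt c\cos t)=(1+a)\,\big|1-ae^{\ii t}/\sqrt c\,\big|^{-2}.
\]
So $f=\ln d_a$ has $\hat f_k=(a/\sqrt c)^k/k$ for $k\ge1$, and
\[
\mathcal C(\ln d_a,\ln d_b)=\sum_{k\ge1}\frac{(ab/c)^k}{k}
=-\ln\Big(1-\frac{ab}c\Big).
\]
Subtracting $ax/c$ from $\ln d_a$ cancels $\hat f_1$ and leaves the higher
coefficients unchanged, so it removes the term $ab/c$ from this series. Summing
over the spikes gives the covariances $W_\lambda$ and $W_\mu$. $\square$

\proofof{Theorem 2}

The case $h=0$ is trivial. Otherwise, let $W>0$ stand for $W_\lambda(h,h)$ or
$W_\mu(h,h)$. By Theorem 1, the corresponding log-likelihood ratio converges to
$N(-W/2,W)$ under the null. Le Cam's first and third lemmas (van der Vaart,
1998, Chapter 6) give mutual contiguity and the limit $N(W/2,W)$ under $h$. By
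the Neyman-Pearson lemma, the best test rejects for large values of this
statistic. Asymptotic size $\alpha$ corresponds to the critical value
$-W/2+\sqrt W\,\Phi^{-1}(1-\alpha)$, and the power then tends to
$1-\Phi[\Phi^{-1}(1-\alpha)-\sqrt W]$. $\square$

\end{document}
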